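\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Or}{\operatorname{O}}
\newcommand{\Pic}{\operatorname{Pic}}

\begin{document}

\title[Varieties with infinitely many contractions]{Projective varieties with
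infinitely many extremal contractions and their automorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, in every dimension, an infinite family of extremal contractions
of a projective variety behaves like the $(-1)$-curves on a rational surface.
On a smooth variety, the number of elementary contractions which are not
semismall is bounded in terms of the Hodge numbers. In particular, all but
finitely many Mori rays have length one. Away from finitely many subspaces of
dimension three, the divisorial contractions are governed by Lorentzian
quadratic forms on summands of the N\'eron--Severi space, and these forms
satisfy a Fujiki relation. Consequently, an automorphism group either virtually
descends along a given divisorial contraction, or virtually acts with infinite
image on such a summand. For a primitive group of positive entropy and a Mori
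contraction, the second case forces the dimension to be even and the dynamical
degrees to be those of a hyperk\"ahler automorphism.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
All varieties are defined over $\bC$. Let $X$ be a normal projective variety of
dimension $n\ge2$ and Picard number $\rho(X)$. Put $N\coloneqq\NS_\bR(X)$, and
regard the dual $N^*$ as the space of curve classes. For an ample divisor $H$,
the {\it dynamical degrees} of $g\in\Aut(X)$ are
$$d_j(g)\coloneqq\lim_{k\to\infty}\big(((g^k)^*H)^j\cdot H^{n-j}\big)^{1/k},
\qquad 0\le j\le n,$$
and $g$ has {\it positive entropy} if $d_1(g)>1$. Given $G\le\Aut(X)$, a
subvariety is {\it $G$-periodic} if its $G$-orbit is finite. We call $G$
{\it primitive} if no finite-index subgroup preserves a dominant rational map
$X\dashrightarrow T$ with $0<\dim T<n$.

An {\it elementary contraction} is a surjective morphism $\pi\colon X\to Y$ with
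connected fibres onto a normal projective variety with $\rho(Y)=\rho(X)-1$. It
is {\it divisorial} if it is birational and contracts a divisor. It is
{\it semismall} if $2\dim T\le n+\dim\pi(T)$ for every subvariety
$T\subseteq X$. The basic examples are the {\it Mori contractions}, which
contract a $K_X$-negative extremal ray of a klt variety
\cite[Theorem 3.7 and Corollary 3.17]{KM98}. The {\it length} of such a ray is
the least anticanonical degree of a rational curve in it.

Dinh and Sibony \cite{DS04} proved that an abelian group of automorphisms of
positive entropy has rank at most $n-1$. For groups $G$ attaining this bound,
Zhang \cite{Zhang16} and Hu--Tan--Zhang \cite{HTZ} studied $X$ by running a
$G$-equivariant minimal model program. They use a nef and big sum of
eigenclasses of $G$ to ensure that each contracted ray has a finite orbit. For
a general group there is no such class, and an equivariant program cannot
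contract a ray with infinite orbit. One therefore wants to know what such a ray
implies about $X$ and $G$.

On a surface, the Lorentzian intersection form controls both the contractible
curves and the automorphisms. In higher dimension the intersection form has
degree $n$, and in general there is no quadratic form to play this role.
Hyperk\"ahler manifolds are the well-known exception: their intersection form
is a multiple of a power of the Beauville--Bogomolov form \cite{Fujiki87}, and
their birational contractions are semismall \cite{Kaledin06}. In dimension
three, Lesieutre proved the following.

\begin{theorem}[\cite{Lesieutre18}]\label{thm-Les}
Let $g$ be an automorphism of positive entropy of a smooth projective threefold
$X$. Then $K_X$ is numerically trivial, or an iterate of $g$ is imprimitive, or
an iterate of $g$ descends along a divisorial Mori contraction.
\end{theorem}

His proof rests on Mori's classification and on the geometry of ruled surfaces.
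In higher dimension, Bayraktar--Cantat \cite{BC13} and Lesieutre--Litt
\cite{LL19} treated blow-ups along centres of large codimension.

We show here that the two hyperk\"ahler features above appear on arbitrary
varieties, once there are enough contractions. Our main results are Theorems
\ref{thm-A}--\ref{thm-D}. The first two involve no group action.

\begin{theorem}\label{thm-A}
Let $X$ be a normal projective variety of dimension $n\ge2$.
\begin{enumerate}[{\em (1)}]
\item If $X$ is smooth, then it has at most
$$\sum_{0\le e<n/2}(n-2e)\,h^{e,e}(X)$$
elementary contractions which are not semismall. The same bound holds for the
number of $K_X$-negative extremal rays of length at least two.
\item If $X$ is $\bQ$-factorial, then it has at most $(n-2)\rho(X)$ divisorial
contractions $\pi$ whose exceptional divisor $E$ satisfies $\dim\pi(E)\le n-3$.
\end{enumerate}
In particular, a finite-index subgroup of $\Aut(X)$ descends along all these
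contractions.
\end{theorem}

The term $e=0$ is Wi\'sniewski's bound $n$ for the number of contractions of
fibre type \cite{Wisniewski91}. Semismall contractions can be infinite in
number, and the next theorem describes the divisorial ones. A quadratic form
$q$ on a real vector space $V$ is {\it Lorentzian} if its signature is
$(1,\dim V-1)$. We also write $q$ for the associated bilinear form.

\begin{theorem}\label{thm-B}
Let $X$ be a normal $\bQ$-factorial projective variety of dimension $n\ge2$.
There are a decomposition
$$N=V_0\oplus V_1\oplus\dots\oplus V_s\qquad(s\ge0)$$
and Lorentzian forms $q_i$ on $V_i$ for $i\ge1$, all defined over $\bQ$, with
the following properties. Here $x_i$ is the component of $x\in N$ in $V_i$.
\begin{enumerate}[{\em (1)}]
\item There is a polynomial $P$ such that
$x^n=P\big(x_0,q_1(x_1),\dots,q_s(x_s)\big)$ for all $x\in N$.
\item There is a finite union $\Sigma\subseteq N^*$ of subspaces of dimension
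at most three with the following property. If the ray of a divisorial
contraction is not contained in $\Sigma$, then its exceptional divisor $E$ lies
in some $V_i$ with $i\ge1$, and the ray is spanned by $x\mapsto q_i(E,x_i)$.
\item $\Aut(X)$ preserves $V_0$ and permutes $V_1,\dots,V_s$.
\end{enumerate}
\end{theorem}

For the orbit of a contraction under a group, no exceptional set is needed.

\begin{theorem}\label{thm-C}
Let $X$ be a normal $\bQ$-factorial projective variety of dimension $n\ge2$,
let $G\le\Aut(X)$, and let $E$ be the exceptional divisor of a divisorial
contraction. Suppose that $E$ is not $G$-periodic. Then, after passing to a
finite-index subgroup of $G$, the span $V\subseteq N$ of the divisors $g(E)$,
$g\in G$, has the following properties.
\begin{enumerate}[{\em (1)}]
\item There are a $G$-invariant complement $V'$ of $V$ and a $G$-invariant
Lorentzian form $q$ on $V$, both defined over $\bQ$, such that $(v+z)^n$ is a
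polynomial in $q(v)$ and $z$, for $v\in V$ and $z\in V'$. The contracted ray is
spanned by $v+z\mapsto q(E,v)$.
\item The image of $G$ in $\Or(V,q)$ is infinite and discrete. In particular,
$G$ does not have Kazhdan's property {\rm (T)}.
\item If $g\in G$ and $E$ is not $g$-periodic, then the degree of $g^k(E)$
grows like $k^2$ or like $\lambda^{|k|}$ as $|k|\to\infty$. In the second case
a power of $\lambda$ is a Salem number or a quadratic unit.
\end{enumerate}
\end{theorem}

For instance, if $X\to Y$ is any sequence of blow-ups of smooth projective
varieties along smooth centres, then every Kazhdan subgroup of $\Aut(X)$
virtually descends to $Y$. When $G$ is primitive, the form $q$ controls the
whole action.

\begin{theorem}\label{thm-D}
In the situation of Theorem \ref{thm-C}, assume further the following.
\begin{enumerate}[{\em (i)}]
\item $G$ is primitive.
\item $E$ is uniruled, or $H^1(X,\cO_X)=0$.
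\end{enumerate}
Then, after passing to a finite-index subgroup of $G$, we have:
\begin{enumerate}[{\em (1)}]
\item $V$ contains a big class, $\Aut^0(X)$ is trivial, and $G\to\Or(V,q)$ has
finite kernel.
\item If $g\in G$ has positive entropy, then $n$ is even, $\lambda=d_1(g)$ is a
Salem number or a quadratic unit, and
$$d_j(g)=\lambda^{\min\{j,\,n-j\}}\qquad(0\le j\le n).$$
Moreover, $g$ has nef eigenclasses with eigenvalues $\lambda$ and
$\lambda^{-1}$ whose sum is big.
\end{enumerate}
\end{theorem}

Condition (ii) holds for every divisorial Mori contraction \cite{Kawamata91}.
So in odd dimension, a primitive group containing an element of positive
entropy virtually descends along every such contraction. For smooth threefolds
and cyclic groups, this is the main case of Theorem \ref{thm-Les}.

\begin{example}
Let $g$ be an automorphism of positive entropy of a smooth rational surface
$S$. After taking an iterate and blowing down, we may assume that no
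$(-1)$-curve is periodic. The symmetric power $X=S^{(m)}$ is $\bQ$-factorial
and klt, and $\NS_\bR(X)=\NS_\bR(S)$. Each blow-down $S\to S'$ of a
$(-1)$-curve induces a divisorial Mori contraction $S^{(m)}\to S'^{(m)}$ with
non-periodic exceptional divisor. Here $x^{2m}$ is a constant multiple of
$q(x)^m$, where $q$ is the intersection form of $S$. Products of such varieties
with each other, and with an arbitrary smooth variety, give several Lorentzian
summands and a non-zero complement.
\end{example}

\begin{remark}
The proofs start from the fact that, for an exceptional divisor $E$, the polar
form $x\mapsto E\cdot x^{n-1}$ has a linear factor. This fact was used for
threefolds in \cite{BCT16,CT18}. Our key point is Proposition
\ref{prop-factor}: as $E$ varies in a large family, the complementary factor of
degree $n-2$ stays the same. The linear factors then define the form $q$.
\end{remark}

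Our results do not give the full analogue of Theorem \ref{thm-Les} in all
dimensions, because for small contractions we prove only Theorem \ref{thm-A}.
We leave the following open.

\begin{question}
Does Theorem \ref{thm-D} (2) hold when $X$ is smooth and $G$ is a primitive
group with an infinite orbit of flipping Mori rays? Can $\Sigma$ in Theorem
\ref{thm-B} be replaced by a finite set of rays?
\end{question}

\section{Preliminary results}

\begin{notation}
We follow \cite{KM98} and \cite{Lazarsfeld04}. Fix a very ample divisor $H$ on
$X$. Automorphisms act on $N$ and $N^*$ by push-forward. Intersection numbers
are extended to $N_\bC\coloneqq N\otimes\bC$ by multilinearity. For a linear
form $c$ on $N$ or $N_\bC$, its kernel is denoted by $c^\perp$. We write
$x\le y$ if $y-x$ is pseudo-effective. A {\it general} point is one outside a
proper Zariski closed subset.
\end{notation}

We use the Hodge index theorem in the following standard form.

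\begin{lemma}\label{lem-hodge}
If $0\ne v\in N$ and $v\cdot H^{n-1}=0$, then $v^2\cdot H^{n-2}<0$. Hence the
bilinear form $v\cdot w\cdot H^{n-2}$ is non-degenerate, and a class
$v\in N_\bC$ is determined by the polynomial $x\mapsto v\cdot x^{n-1}$.
\end{lemma}

Let $\pi\colon X\to Y$ be an elementary contraction. The kernel of $\pi_*$ on
$N^*$ is a line. By Kleiman's criterion, it meets the closed cone of curves in
an extremal ray. Let $c$ be the point of this ray with $c(H)=1$. Then
$c^\perp=\pi^*\NS_\bR(Y)$, and $c$ determines $\pi$ by the rigidity lemma. We
identify $\pi$ with $c$. An automorphism which fixes the ray descends to $Y$.

\begin{lemma}\label{lem-elem}
\begin{enumerate}[{\em (1)}]
\item A two-dimensional subspace of $N^*$ contains at most two elementary
contractions.
\item Let $E\subseteq X$ be a subvariety, $w=\dim\pi(E)$, and $F$ a general
fibre of $E\to\pi(E)$. Then for $x=\pi^*y$ we have, numerically,
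$$E\cdot x^{w}=\big(\pi(E)\cdot y^w\big)\,F,\qquad E\cdot x^{w+1}=0.$$
If $X$ is smooth, these equalities hold in cohomology.
\end{enumerate}
\end{lemma}

\begin{proof}
A strictly convex cone in a plane has at most two extremal rays, which gives
(1). For very ample $y$, assertion (2) follows by cutting with general members
of $|y|$. Both sides are polynomial in $y$, so it holds for all $y$.
\end{proof}

\begin{lemma}\label{lem-div}
Let $X$ be $\bQ$-factorial, and let $c$ be a divisorial contraction which
contracts the prime divisor $E_c$.
\begin{enumerate}[{\em (1)}]
\item We have $c(E_c)<0$, and $c(E')\ge0$ for every other prime divisor $E'$.
\item Let $e_c\in N$ be the positive multiple of $E_c$ with $c(e_c)=-1$. Then
\begin{equation}\label{eq-polar}
e_c\cdot x^{n-1}=c(x)\,R_c(x)
\end{equation}
for a rational form $R_c$ of degree $n-2$, which is positive on ample classes.
\item If $v\in N_\bC$ and $v\cdot x^{n-1}=0$ for all $x\in c^\perp$, then
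$v\in\bC e_c$.
\item An infinite set $\cS$ of divisorial contractions involves infinitely many
divisors $E_c$, and the matrix $\big(d(e_c)\big)_{c,d\in\cS}$ has rank at least
three.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first inequality follows from the negativity lemma
\cite[Lemma 3.39]{KM98}. The second holds because contracted curves cover
$E_c$.

(2) By Lemma \ref{lem-elem} (2), the form $e_c\cdot x^{n-1}$ vanishes on
$c^\perp$. Both this form and $c$ are positive on ample classes.

(3) Write $v=te_c+\pi^*v'$. Then $v'\cdot y^{n-1}=0$ for all $y$, so $v'=0$ by
Lemma \ref{lem-hodge} on $Y$.

(4) By \eqref{eq-polar}, at most $n-1$ contractions share the same divisor. So
we may assume that the $E_c$ are distinct. Suppose that the rank is at most
two. Then $d(e_c)=\ell_c(w_d)$ for vectors $w_d\in\bR^2$ and linear forms
$\ell_c$. By (1), no $w_c$ is a non-negative combination of the other $w_d$.
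But three of these vectors lie in one closed quadrant, and one of those three
is a non-negative combination of the other two.
\end{proof}

\section{Some general results on families of contractions}

The first result is the counting argument behind Theorem \ref{thm-A}.

\begin{lemma}\label{lem-count}
Let $0\le e<n/2$. Assume that $X$ is smooth, or that $X$ is $\bQ$-factorial and
$e=1$. Let $\cS$ be a set of elementary contractions. Suppose that for each
$c\in\cS$ we are given a subvariety $E_c$ of codimension $e$, on which the
contraction has general fibre $F_c$ of dimension $e+\delta_c$, such that
$$\delta_c>0\quad\text{and}\quad E_c\cdot F_c\cdot H^{\delta_c}\ne0.$$
If the classes of the $E_c$ span a space of dimension $b$, then
$|\cS|\le(n-2e)\,b$.
\end{lemma}

\begin{proof}
For $c,d\in\cS$, put
$$a_{dc}\coloneqq E_d\cdot F_c\cdot H^{\delta_c},\qquad
\psi(x)\coloneqq E_d\cdot E_c\cdot x^{n-2e}.$$
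The image of $E_c$ has dimension $w=n-2e-\delta_c$. By Lemma
\ref{lem-elem} (2), there is a non-zero form $Q_c$ of degree $w$ on $c^\perp$,
independent of $d$, such that
$$\psi(x+tH)=a_{dc}\,Q_c(x)\,t^{\delta_c}+O(t^{\delta_c+1})
\qquad(x\in c^\perp).$$
So $c^{\delta_c}$ divides $\psi$, and the quotient restricts to $a_{dc}Q_c$ on
$c^\perp$. By symmetry $d$ divides $\psi$, because $\delta_d>0$. It follows
that if $d\ne c$ and $a_{dc}\ne0$, then $d|_{c^\perp}$ is a linear factor of
$Q_c$.

Each linear factor confines $d$ to a two-dimensional subspace containing $c$,
so it determines $d$ by Lemma \ref{lem-elem} (1). Hence the set
$\cS_c\coloneqq\{d:a_{dc}\ne0\}$ has at most $w+1\le n-2e$ elements. It
contains $c$ by assumption.

Choose $c_1,c_2,\dots$ with $c_i\notin\cS_{c_1}\cup\dots\cup\cS_{c_{i-1}}$ for
as long as possible. The matrix $(a_{c_ic_j})$ is triangular with non-zero
diagonal, so the classes $E_{c_i}$ are linearly independent. The process
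therefore stops after at most $b$ steps, and then the sets $\cS_{c_i}$ cover
$\cS$.
\end{proof}

For the rest of this section, $X$ is $\bQ$-factorial. Step 4 of the next proof
is modelled on the classical proof that a totally umbilic hypersurface is part
of a sphere or a hyperplane.

\begin{prop}\label{prop-factor}
Let $\cS$ be an infinite set of divisorial contractions whose Zariski closure
$Z\subseteq N_\bC^*$ is irreducible. Let $U$ be the complex linear span of $Z$,
and $p\colon N_\bC\to U^*$ the natural projection. Assume one of the following.
\begin{enumerate}[{\em (a)}]
\item $\dim U\ge4$.
\item $\dim Z\ge2$.
\item There is a linear map $U\to U^*$ which sends each $c$ in a Zariski dense
subset of $\cS$ to a non-zero multiple of $p(e_c)$.
\end{enumerate}
Then the forms $R_c$, $c\in\cS$, are all proportional.
\end{prop}

\begin{proof}
By Lemma \ref{lem-elem} (1), we have $\dim U\ge3$.

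\smallskip
{\it Step 1. The basic identities.}
For $c\in Z$, let $K_c$ be the space of $v\in N_\bC$ such that
$v\cdot(x-c(x)H)^{n-1}=0$ for all $x$. It is the kernel of a linear map which
depends polynomially on $c$. For $c\in\cS$, it is the line $\bC e_c$ by Lemma
\ref{lem-div} (3). Since $\cS$ is dense, there is a Zariski open set
$Z^\circ\subseteq Z$ containing $\cS$ on which $K_c$ is a line not contained in
$c^\perp$. So $e_c$ and $R_c$ extend to regular functions of $c\in Z^\circ$,
satisfying $c(e_c)=-1$ and \eqref{eq-polar}. The conclusion is a closed
condition, so we are free to shrink $Z^\circ$ from now on.

Consider the map $\phi\colon N_\bC\to N_\bC^*$ given by $\phi(x)=x^{n-1}$. Its
derivative at $x$ is the symmetric map $h_x(v)=(n-1)\,v\cdot x^{n-2}$.
Differentiating \eqref{eq-polar} gives
\begin{equation}\label{eq-hess}
h_x(e_c)=R_c(x)\,c\qquad\text{if }c(x)=0.
\end{equation}
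Put $a(c,d)\coloneqq d(e_c)$. This function is not identically zero on
$Z^\circ\times Z^\circ$, since $a(c,c)=-1$. By \eqref{eq-hess} and the symmetry
of $h_x$,
\begin{equation}\label{eq-pair}
R_c(x)\,a(d,c)=R_d(x)\,a(c,d)\qquad\text{if }c(x)=d(x)=0.
\end{equation}

Put $U_x\coloneqq\{c\in U:c(x)=0\}$ and $Z_x\coloneqq Z^\circ\cap U_x$. For
general $x\in N_\bC$ we have the following facts.
\begin{itemize}
\item The map $h_x$ is invertible, because $h_H$ is. Hence $R_c(x)\ne0$ for all
$c\in Z_x$, by \eqref{eq-hess}.
\item The space $U_x$ is a hyperplane of $U$ and is spanned by $Z_x$. Indeed, a
general hyperplane section of a non-degenerate irreducible projective variety
of positive dimension is non-degenerate \cite[Proposition 18.10]{Harris92}.
\end{itemize}

For a general point $x_0$, let $\cL$ be the analytic germ at $x_0$ of the set
$$\big\{x\in N_\bC:\ \phi(x)-\phi(x_0)\in U,\ \ x^n=x_0^n\big\}.$$
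The map $\phi$ is a local isomorphism at $x_0$. The derivative of $x^n$ in the
direction $h_x^{-1}(c)$ is $\frac{n}{n-1}c(x)$. So $\cL$ is smooth, with
\begin{equation}\label{eq-tangent}
T_x\cL=h_x^{-1}(U_x)=\operatorname{span}\{e_c:c\in Z_x\}.
\end{equation}

\smallskip
{\it Step 2. There are a non-zero rational function $\kappa$ on $Z$ and a
bilinear form $b$ on $U$ with}
\begin{equation}\label{eq-b}
\kappa(c)\,p(e_c)=b(c,\cdot).
\end{equation}

Assume (a). Consider the tuples $(x,c,d,d')$ in which $c,d,d'\in Z^\circ$ are
linearly independent and vanish at $x$. They form a vector bundle over a dense
open subset of $Z^3$, and hence an irreducible variety. This variety dominates
$N_\bC$, because for general $x$ the set $Z_x$ spans a space of dimension at
least three. So $R_c(x)R_d(x)R_{d'}(x)\ne0$ at its general point. Multiplying
three instances of \eqref{eq-pair}, we obtain the identity
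$$a(c,d)\,a(d,d')\,a(d',c)=a(d,c)\,a(d',d)\,a(c,d').$$
Fix a general $d'$ and put $\kappa(c)\coloneqq a(d',c)/a(c,d')$. Then
$\kappa(c)a(c,d)$ is symmetric in $c$ and $d$. It is also linear in $d$, so it
extends to a symmetric bilinear form $b$ on $U$.

Now let $\dim U=3$. Under (c), the given linear map defines $b$. Under (b), $Z$
is dense in $\bP(U)=\bP^2$. By \eqref{eq-hess}, the rational map
$c\mapsto[p(e_c)]$ agrees on a general line $\bP(U_x)$ with the linear map
$p\circ h_x^{-1}$. It is therefore given by linear forms, which again defines
$b$.

We shrink $Z^\circ$ so that $\kappa$ is regular and nowhere zero on it. In all
cases $b$ has rank at least three, by Lemma \ref{lem-div} (4).

\smallskip
{\it Step 3. The form $b$ is symmetric.}
Only the case $\dim U=3$ remains, and there $b$ is non-degenerate. Define a
non-degenerate bilinear form $\beta$ on $U^*$ by
$\beta\big(\xi,b(c,\cdot)\big)=\xi(c)$. It is symmetric if and only if $b$ is.
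Consider the one-form $\omega\coloneqq\beta(\xi,\mathrm d\xi)$ on $U^*$.

By \eqref{eq-tangent} and \eqref{eq-b}, $p$ maps $T_x\cL$ isomorphically onto
the plane $\{b(c,\cdot):c\in U_x\}$. This plane is the kernel of $\omega$ at
$p(x)$. Thus $\omega$ has an integral surface through a general point of $U^*$,
and so $\omega\wedge\mathrm d\omega=0$.

Suppose that $\beta$ is not symmetric. Then $\mathrm d\omega$ is a non-zero
constant two-form on a three-dimensional space, so its kernel contains a vector
$\eta\ne0$. Contracting $\omega\wedge\mathrm d\omega=0$ with $\eta$ gives
$\beta(\xi,\eta)=0$ for all $\xi$. This contradicts non-degeneracy.

\smallskip
{\it Step 4. End of the proof.}
By \eqref{eq-pair} and the symmetry of $b$, we have
$$\kappa(c)R_c(x)=\kappa(d)R_d(x)$$
whenever $c,d\in Z_x$ and $b(c,d)\ne0$. The triples $(x,c,d)$ with $c\ne d$ in
$Z_x$ form an irreducible variety, so the condition $b(c,d)\ne0$ can be
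dropped. Hence there is a non-zero rational function $R$ on $N_\bC$ with
$\kappa(c)R_c(x)=R(x)$ for general $x$ and all $c\in Z_x$. By \eqref{eq-hess}
and \eqref{eq-b},
\begin{equation}\label{eq-umbilic}
R(x)\,p\big(h_x^{-1}c\big)=b(c,\cdot)
\end{equation}
for $c\in Z_x$, and then for all $c\in U_x$ by linearity.

Take $x_0$ general, and define $u\colon\cL\to U$ by $u(x)=\phi(x)-\phi(x_0)$.
By \eqref{eq-tangent}, equation \eqref{eq-umbilic} says that
$$R\,\mathrm dp=b(\mathrm du,\cdot)$$
as $U^*$-valued one-forms on $\cL$. The right side is closed, so
$\mathrm dR\wedge\mathrm dp=0$. Since $b$ has rank at least three, $\mathrm dp$
has rank at least two on $\cL$. Therefore $R$ is constant on $\cL$.
Integrating, we find
\begin{equation}\label{eq-int}
b\big(u(x),c\big)=R(x_0)\big(c(x)-c(x_0)\big)\qquad(x\in\cL,\ c\in U).
\end{equation}

Choose $c_0\in Z_{x_0}$. The function $c_0$ on $\cL$ vanishes at $x_0$, and its
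derivative along $e_{c_0}\in T_{x_0}\cL$ is $-1$. So every $c\in Z^\circ$ close
to $c_0$ vanishes at some point $x\in\cL$. For such $c$ and $x$, equations
\eqref{eq-polar}, \eqref{eq-b} and \eqref{eq-int} give
$$0=\kappa(c)\,e_c\cdot x^{n-1}
=\kappa(c)\,e_c\cdot x_0^{n-1}+b\big(c,u(x)\big)
=c(x_0)\big(\kappa(c)R_c(x_0)-R(x_0)\big).$$
As $Z^\circ$ is irreducible, the last expression vanishes for all
$c\in Z^\circ$. As $x_0$ is general, $\kappa(c)R_c=R$ for all $c\in Z^\circ$.
\end{proof}

\begin{remark}
The argument needs a hypothesis such as (a), (b) or (c). For a general ternary
cubic form, the polar conic at each point of the Hessian curve is a pair of
lines, but these conics have no common line. This is the source of the set
$\Sigma$ in Theorem \ref{thm-B}.
\end{remark}

We now show that a common factor yields a Lorentzian form.

\begin{lemma}\label{lem-lorentz}
Let $\cS$ be an infinite set of divisorial contractions whose forms $R_c$ are
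proportional. Let $R$ be one of these forms, and $V\subseteq N$ the span of the
$E_c$. Define a rational pairing $V\times N\to\bR$ by
\begin{equation}\label{eq-pairing}
v\cdot x^{n-1}=\langle v,x\rangle\,R(x).
\end{equation}
Then we have:
\begin{enumerate}[{\em (1)}]
\item $\langle E_c,\cdot\rangle$ is a positive multiple of $c$, for every
$c\in\cS$.
\item The restriction $q$ of the pairing to $V\times V$ is symmetric and
Lorentzian.
\item With $V'\coloneqq\{z\in N:\langle V,z\rangle=0\}$, we have
$N=V\oplus V'$, and $(v+z)^n$ is a polynomial in $q(v)$ and $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (1) follows from Lemma \ref{lem-div} (2). By Lemma \ref{lem-hodge},
the map $v\mapsto\langle v,\cdot\rangle$ is an isomorphism from $V$ onto the
span of $\cS$. So $\dim V\ge3$, and $x\mapsto\langle\cdot,x\rangle$ maps $N$
onto $V^*$. Differentiating \eqref{eq-pairing} in a direction $w\in N$ gives
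\begin{equation}\label{eq-second}
(n-1)\,v\cdot w\cdot x^{n-2}=\langle v,w\rangle\,R(x)
\qquad\text{if }\langle v,x\rangle=0.
\end{equation}
Hence $q$ is symmetric on a general hyperplane of $V$, and so on every
hyperplane. Any two vectors lie in a hyperplane, so $q$ is symmetric.

Take $x=H$ in \eqref{eq-second}. By Lemma \ref{lem-hodge}, $q$ is negative
definite on the hyperplane $\langle v,H\rangle=0$. It remains to find a vector
of positive square. If there were none, then $-q$ would induce a Euclidean
inner product on $V/\ker q$. By (1) and Lemma \ref{lem-div}, the $E_c$ would
give infinitely many non-zero vectors in this space with pairwise non-positive
inner products. This is impossible, so (2) holds.

Since $q$ is non-degenerate, $N=V\oplus V'$. By \eqref{eq-pairing}, the
function $x^n$ is annihilated by the vector fields
$\langle v,x\rangle w-\langle w,x\rangle v$ with $v,w\in V$. These span the Lie
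algebra $\mathfrak{so}(V,q)$, acting trivially on $V'$. Its invariant
polynomials are the polynomials in $q(v)$ and $z$.
\end{proof}

\section{Proofs of Theorems \ref{thm-A} and \ref{thm-B}}

We need the following theorem of de Cataldo and Migliorini
\cite[Theorem 2.3.1]{dCM02}. Let $X'$ be a smooth projective variety of
dimension $n'$, and $L$ the pullback of an ample class under a semismall
morphism. Then $L$ satisfies the Hodge--Riemann relations. In particular, if
$\alpha\ne0$ is a real class of type $(e,e)$ with $2e\le n'$ and
$\alpha\cdot L^{n'-2e+1}=0$, then $(-1)^e\alpha^2\cdot L^{n'-2e}>0$.

\begin{lemma}\label{lem-self}
Let $X$ be smooth, and $\pi\colon X\to Y$ an elementary contraction which is
not semismall. Choose a subvariety $E$ which maximizes $2\dim E-\dim\pi(E)$,
and write this maximum as $n+\delta$, so that $\delta>0$. Let $e$ be the
codimension of $E$. Then $2e<n$, a general fibre $F$ of $E\to\pi(E)$ has
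dimension $e+\delta$, and $E\cdot F\cdot H^\delta\ne0$.
\end{lemma}

\begin{proof}
We have $w\coloneqq\dim\pi(E)=n-2e-\delta$, which gives the first two claims.
The third is clear if $e=0$, so assume $e>0$.

Containing a given positive-dimensional subvariety imposes at least $m+1$
conditions on $|mH|$. So for $m>n$, a general member $X_1$ contains no
positive-dimensional component of a fibre of $\pi$. Let $T\subseteq X_1$ be a
subvariety with $\dim\pi(T)<\dim T$. The fibres of $\pi$ over general points of
$\pi(T)$ then have larger dimension than those of $T\to\pi(T)$. So there is a
subvariety $T'\subseteq X$ with $\pi(T')=\pi(T)$ and $\dim T'>\dim T$. Hence
$$2\dim T-\dim\pi(T)\le n+\delta-2=\dim X_1+(\delta-1).$$
This inequality is obvious when $\dim\pi(T)=\dim T$. Repeating the argument
$\delta$ times, we obtain a smooth complete intersection $X'$ of dimension
$2e+w$ on which $\pi$ is semismall.

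Let $L$ be the pullback to $X'$ of an ample class on $Y$, and put
$\alpha\coloneqq[E]|_{X'}$. Then $\alpha\ne0$, and $\alpha\cdot L^{w+1}=0$ by
Lemma \ref{lem-elem} (2). Therefore $\alpha^2\cdot L^w\ne0$. By Lemma
\ref{lem-elem} (2) again, this number is a positive multiple of
$E\cdot F\cdot H^\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-A}]
(1) To each elementary contraction which is not semismall, attach a subvariety
$E$ as in Lemma \ref{lem-self}. By Lemma \ref{lem-count}, each codimension $e$
occurs for at most $(n-2e)h^{e,e}(X)$ contractions. This gives the bound.

Consider the contraction $\pi$ of a $K_X$-negative extremal ray of length
$\ell$. Let $E$ be a component of maximal dimension of the locus covered by
contracted curves. The Ionescu--Wi\'sniewski inequality
\cite[Theorem 1.1]{Wisniewski91}, applied to a general fibre in $E$, gives
$2\dim E-\dim\pi(E)\ge n+\ell-1$. So $\pi$ is not semismall if $\ell\ge2$.

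(2) If $\dim\pi(E)\le n-3$, then a general fibre $F$ has dimension $1+\delta$
with $\delta>0$. The class $F\cdot H^\delta$ spans the contracted ray, so
$E\cdot F\cdot H^\delta<0$. Now apply Lemma \ref{lem-count} with $e=1$.

Finally, $\Aut(X)$ permutes these finitely many rays, so a finite-index
subgroup fixes all of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-B}]
Consider the irreducible components of the Zariski closure in $\bP(N_\bC^*)$ of
the set of all divisorial contractions. The contractions lying in a component
are dense in it. Let $\Sigma$ be the union of the real spans of those
components whose span has dimension at most three.

Proposition \ref{prop-factor} attaches a form of degree $n-2$ to each remaining
component. Let $R_1,\dots,R_s$ be these forms, listed without repetition up to
scalars. Let $V_i$ be the span of all $E_c$ with $R_c$ proportional to $R_i$.
Then $\dim V_i\ge4$. Lemma \ref{lem-lorentz} provides pairings
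$\langle\,,\rangle_i$ on $V_i\times N$ and Lorentzian forms $q_i$ on $V_i$.

We claim that $\langle V_i,V_j\rangle_i=0$ for $i\ne j$. Extend scalars to
$\bC$. For $v\in V_i$ and $w\in V_j$, put
$$\alpha(v,w)=\langle v,w\rangle_i,\quad\alpha'(v,w)=\langle w,v\rangle_j,\quad
\ell_x(v)=\langle v,x\rangle_i,\quad\ell'_x(w)=\langle w,x\rangle_j.$$
The function $R_j/R_i$ is not constant. So for general $t\in\bC$, it takes the
value $t$ on a non-empty hypersurface $T$ of $\{R_i\ne0\}$. By
\eqref{eq-second}, the form $\gamma\coloneqq\alpha-t\alpha'$ vanishes on
$\ker\ell_x\times\ker\ell'_x$ for every $x\in T$. In particular, $\gamma$ has
rank at most two.

Suppose that $\gamma\ne0$. Let $A\subseteq V_i^*$ and $A'\subseteq V_j^*$ be
the images of the two linear maps defined by $\gamma$. They have dimension at
most two. Let $x\in T$. For $w\in\ker\ell'_x$, the form $\gamma(\cdot,w)$ is a
multiple of $\ell_x$. So either $\ell_x\in A$, or $\gamma$ vanishes on
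$V_i\times\ker\ell'_x$, in which case $\ell'_x\in A'$. Since $V_i$ and $V_j$
have dimension at least four, each alternative confines $x$ to a linear
subspace of codimension at least two. This is impossible for all points of a
hypersurface. Hence $\alpha=t\alpha'$ for general $t$, so $\alpha=\alpha'=0$.
The claim is proved.

Put $V_0\coloneqq\{x\in N:\langle V_i,x\rangle_i=0\text{ for all }i\ge1\}$. By
the claim and the non-degeneracy of the $q_i$, we have
$N=V_0\oplus\dots\oplus V_s$ and $\langle v,x\rangle_i=q_i(v,x_i)$. Lemma
\ref{lem-lorentz}, applied to each $i$, gives assertions (1) and (2). The set
of spaces $V_i$, with their pairings up to scalars, is canonically attached to
$X$. This gives (3).
\end{proof}

\section{Proofs of Theorems \ref{thm-C} and \ref{thm-D}}

We recall the standard classification of isometries $g$ of infinite order of a
Lorentzian lattice, where $g$ preserves the positive half-cone. Either
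$\|g^k\|\asymp k^2$, or $\|g^k\|\asymp\lambda^{|k|}$ for a Salem number or
quadratic unit $\lambda>1$.

\begin{proof}[Proof of Theorem \ref{thm-C}]
Pass to a finite-index subgroup whose Zariski closure in $\GL(N_\bC)$ is
connected. Let $\cS$ be the $G$-orbit of the given contraction. It is infinite,
and its Zariski closure $Z$ is irreducible.

We check that Proposition \ref{prop-factor} applies. If (a) and (b) fail, then
$Z$ is a curve and $\dim U=3$. The image of $G$ in $\GL(U)$ is infinite and
preserves a lattice, so it contains an element $g$ of infinite order. After
taking a power, we may assume that the Zariski closure $A$ of
$\langle g\rangle$ in $\GL(U)$ is connected. Some ray $c\in\cS$ has infinite
$g$-orbit, since otherwise a power of $g$ would fix a spanning set of integral
vectors. This orbit is dense in the curve $Z$. Hence $c$ is a cyclic vector for
$g$ on $U$. The stabilizer of the line $\bC c$ in $A$ then consists of scalars
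of determinant one, so $\dim A=1$.

The eigenvalues of $g$ on $U$ therefore generate a group which is trivial or
infinite cyclic. In the second case, a generator is an algebraic unit other
than $\pm1$, so it is irrational. As the Galois group preserves this cyclic
group, some Galois automorphism inverts the generator. In both cases the
eigenvalues, counted with multiplicity, are stable under inversion. Thus $g$
has the same characteristic polynomial on $U$ and on $U^*$. By the
Cayley--Hamilton theorem, the rule
$$Q(g)\,c\longmapsto Q(g)\,p(e_c),\qquad Q\in\bC[t],$$
gives a well-defined linear map $U\to U^*$. This map satisfies condition (c).

So the forms $R_c$, $c\in\cS$, are proportional, and Lemma \ref{lem-lorentz}
applies. For $g\in G$, the form $R\circ g$ is a positive multiple of $R$. Hence
$\langle gv,gx\rangle=t\langle v,x\rangle$ for some $t>0$. Since $q$ is
non-degenerate and $\det(g|_V)=\pm1$, we get $t=1$. Thus the pairing, the form
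$q$ and the space $V'$ are $G$-invariant. This proves (1).

The image of $G$ in $\Or(V,q)$ preserves a lattice, so it is discrete. It is
infinite because the rays spanned by the forms $\langle gE,\cdot\rangle$ are
infinite in number. Property (T) passes to finite-index subgroups, and a group
with this property fixes a point whenever it acts by isometries on a real
hyperbolic space \cite[Chapter 2]{BHV08}. An infinite discrete group of
isometries has no fixed point. This proves (2).

For (3), apply (1) to $\langle g\rangle$. A power $h$ of $g$ acts as an
isometry of infinite order on the Lorentzian space $W$ spanned by the classes
$h^kE$. Since $E$ is a cyclic vector, $\|h^kE\|\asymp\|h^k|_W\|$. The degree of
an effective divisor is comparable to its norm. So (3) follows from the
classification above.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-D}]
We first show that $H^1(X,\cO_X)=0$ in both cases of (ii). Otherwise the
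Albanese morphism $X\to\Pic^0(X)^\vee$ is non-constant. It is $G$-equivariant,
so it is generically finite by primitivity. If $E$ is uniruled, this morphism
contracts the infinitely many divisors $g(E)$, which is impossible.

\smallskip
(1) The following construction of an invariant field is standard; compare
\cite{Cantat10} and \cite[Proposition 2.10]{HTZ}. The divisors $g(E)$ are
linearly dependent in $\Pic(X)\otimes\bQ=\NS_\bQ(X)$. So there are non-constant
rational functions whose divisors are supported on them. These functions
generate a $G$-invariant subfield of $\bC(X)$, which has transcendence degree
$n$ by primitivity. Hence some non-negative combination $D\in V$ of the $g(E)$
is big.

Below, $C$ denotes a positive constant which may change from line to line. We
have $C^{-1}H\le D\le CH$. Therefore, uniformly in $g\in G$,
\begin{equation}\label{eq-norm}
\|g|_N\|\asymp gH\cdot H^{n-1}\asymp gD\cdot H^{n-1}\asymp\|g|_V\|.
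\end{equation}

The group $\Aut^0(X)$ acts trivially on $N$, so it preserves every $g(E)$.
Hence it has no open orbit. By Rosenlicht's theorem, its field of invariants
has positive transcendence degree. This field is $G$-invariant, so its
transcendence degree is $n$, and $\Aut^0(X)$ is trivial. The group of
automorphisms which fix the class of $H$ is then finite. By \eqref{eq-norm},
the kernel of $G\to\Or(V,q)$ has finite image in $\GL(N)$. So this kernel is
finite.

\smallskip
(2) Let $\lambda=d_1(g)>1$. By \eqref{eq-norm} and the classification of
isometries, $\lambda$ is a Salem number or a quadratic unit, and
$\|g^k|_N\|\asymp\lambda^{|k|}$. For $k\ge0$, consider the ample class
$x_k\coloneqq g^kH+g^{-k}H$. The linear form $\langle g^kD,\cdot\rangle$ is
positive on ample classes. So by \eqref{eq-pairing} and \eqref{eq-norm},
$$\langle g^kD,x_k\rangle\ \ge\ \langle g^{2k}D,H\rangle
=\frac{g^{2k}D\cdot H^{n-1}}{R(H)}\ \ge\ C^{-1}\lambda^{2k},
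\qquad\text{while}\qquad\langle D,x_k\rangle\le C\lambda^k.$$
We have $H\le CD$ and $g^kD\le Cx_k$. Using \eqref{eq-pairing} once more, and
cancelling the factor $R(x_k)$, we get
$$\frac{H\cdot x_k^{n-1}}{x_k^n}
\le C\,\frac{D\cdot x_k^{n-1}}{g^kD\cdot x_k^{n-1}}
=C\,\frac{\langle D,x_k\rangle}{\langle g^kD,x_k\rangle}\le C\lambda^{-k}.$$
The Khovanskii--Teissier inequality \cite[\S1.6]{Lazarsfeld04} gives
$H\cdot x_k^{n-1}\ge(H^n)^{1/n}(x_k^n)^{(n-1)/n}$. Hence
\begin{equation}\label{eq-vol}
x_k^n\ge C^{-1}\lambda^{kn}.
\end{equation}

Put $\delta_j(k)\coloneqq(g^{-k}H)^j\cdot H^{n-j}=H^j\cdot(g^kH)^{n-j}$. Then
$$\delta_j(k)\le C\lambda^{k\min\{j,n-j\}}\qquad\text{and}\qquad
x_k^n=\sum_{j=0}^n\binom nj\delta_j(2k).$$
Comparing with \eqref{eq-vol}, we see that $n=2m$ is even and
$d_m(g)=\lambda^m$. The sequence $d_j(g)$ is log-concave, with
$d_0(g)=d_n(g)=1$. So $d_j(g)\ge\lambda^{\min\{j,n-j\}}$, and the bound on
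$\delta_j(k)$ gives equality.

Finally, the operators $\lambda^{-1}g^{\pm1}$ on $N$ have bounded powers. So
the Ces\`aro means of $\lambda^{-k}g^{\pm k}H$ converge to nef classes $L^\pm$
with $gL^\pm=\lambda^{\pm1}L^\pm$. The function $x\mapsto(x^n)^{1/n}$ is
concave on the nef cone. Therefore \eqref{eq-vol} implies $(L^++L^-)^n>0$, and
$L^++L^-$ is big.
\end{proof}

\end{document}
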